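\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A short proof of the Meyer--Werner formula\\ for the $p$-affine surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Blaschke's affine surface area [Bl] is defined through the Gauss curvature, yet it can be recovered from volumes alone. One shrinks a convex body in an affinely natural way and measures how fast volume is lost. Sch\"utt and Werner [S-W] did this with convex floating bodies, Meyer and Werner [M-W 1] with Santal\'o regions, and Werner [W] with any family of bodies that satisfies a short list of axioms.

Lutwak [Lu] embedded this invariant in a one-parameter family, the $p$-affine surface areas. The main theorem of Meyer and Werner in [M-W 2] (Theorem 6 there) expresses each of them, for $p>-n$, as a limit of volume differences. The bodies involved are the generalized Santal\'o bodies $S_\beta(K,t)$, which are the sublevel sets of an integral over the polar body $K^0$. Other constructions of the $p$-affine surface area came later, see for instance [W-Y] and [A-B-W], but they use other families of bodies. The axioms of [W] cover the case $\beta=n+1$. For the whole range of $\beta$ we know of no proof besides the original one.

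That proof first makes the indicatrix of Dupin a sphere and traps $K^0$ between two sets, each made of a spherical cap and a piece of a cone. It estimates the resulting integrals from both sides with a lemma on Beta-type integrals, and inverts the estimates to locate the boundary of $S_\beta(K,t)$. A further argument justifies the passage to the limit over the sphere.

In this note we replace these steps by two changes of variables. The first, in $K^0$, makes the integrand a fixed function, and only the domain of integration moves. The second, in $K$, is applied to the indicator function of $K\setminus S_\beta(K,t)$, so the boundary of $S_\beta(K,t)$ never has to be located. Both limits then follow by dominated convergence, and a single inclusion in a paraboloid supplies both majorants. No comparison from the inside is needed, nor any error term, nor the convexity of $S_\beta(K,t)$.

The devices themselves are familiar. Polar coordinates and dominated convergence are used in [M-W 2], following the scheme of [S-W]. Parabolic rescaling at a boundary point is standard in the study of random polytopes [C-Y]. Berck, Bernig and Vernicos [B-B-V] use osculating paraboloids to find the boundary behaviour of the volume density of a Hilbert geometry, and for $\beta=n+1$ the boundary behaviour of our integral was studied by Sasaki [Sa]. Brezis, Van Schaftingen and Yung [B-VS-Y] compute, in another setting, the asymptotic measure of superlevel sets from limits along rays.

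We first fix the notation and prove one lemma. Then we state and prove the theorem.

\bigskip\bigskip

Let $K$ be a convex body in ${\bf R}^n$, $n\geq 2$, with $0$ in its interior, and let
$$K^0=\{y\in{\bf R}^n:\langle x,y\rangle\leq 1 \mbox{ for all } x\in K\}.$$
We write $|\cdot|$ for volume, $\|\cdot\|$ for the Euclidean norm, $v_k$ for the volume of the $k$-dimensional Euclidean unit ball, $\sigma$ for the spherical Lebesgue measure and $B(\cdot,\cdot)$ for the Beta function. Fix $\beta>\frac{n+1}{2}$ and put
$$a=\beta-\frac{n+1}{2},\qquad
c_{n,\beta}=2^{\frac{n-1}{2}}\,v_{n-1}\,B\Bigl(\frac{n+1}{2},a\Bigr).$$
For $x\in\operatorname{int}(K)$ and $t>0$ let
$$\Phi(x)=\int_{K^0}\frac{dy}{(1-\langle x,y\rangle)^{\beta}},\qquad
S_\beta(K,t)=\{x\in\operatorname{int}(K):\Phi(x)\leq t\}.$$

From now on $K$ is of class $C^2_+$, that is, $\partial K$ is $C^2$ and has positive Gauss curvature everywhere. We use the following textbook facts ([Sch], Section 2.5). The body $K^0$ is also of class $C^2_+$. Its support function $h=h_{K^0}$ is $C^2$ on ${\bf R}^n\setminus\{0\}$. For $u\in S^{n-1}$, the point $y_u=\nabla h(u)$ is the point of $\partial K^0$ with outer normal $u$, and $\langle y_u,u\rangle=h(u)$. The curvature function $f(u)=f_{K^0}(u)$ is the reciprocal of the Gauss curvature of $\partial K^0$ at $y_u$.

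For $u\in S^{n-1}$ and $\varepsilon>0$ we magnify $K^0$ around $y_u$ and set
$$L(u,\varepsilon)=\{(z,s)\in u^\perp\times{\bf R}:\ y_u+\sqrt{\varepsilon}\,z-\varepsilon s\,u\in K^0\},$$
$$J(u,\varepsilon)=\int_{L(u,\varepsilon)}\frac{dz\,ds}{(1+s)^{\beta}}.$$

\medskip\noindent{\bf Lemma 1}

{\it (i) $J$ is bounded on $S^{n-1}\times(0,\infty)$.

(ii) For every $u\in S^{n-1}$, $\ \lim_{\varepsilon\to0}J(u,\varepsilon)=c_{n,\beta}\,f(u)^{1/2}$.}

\medskip\noindent{\bf Proof}

For a positive definite operator $A$ on $u^\perp$ consider the solid paraboloid $P_A=\{(z,s):\langle Az,z\rangle\leq 2s\}$. Its sections at fixed $s$ are ellipsoids, so
\begin{equation}
\int_{P_A}\frac{dz\,ds}{(1+s)^{\beta}}
=\frac{v_{n-1}}{\sqrt{\det A}}\int_0^\infty\frac{(2s)^{\frac{n-1}{2}}}{(1+s)^{\beta}}\,ds
=\frac{c_{n,\beta}}{\sqrt{\det A}}.
\end{equation}

(i) Let $R>0$ bound the operator norm of the Hessian of $h$ on $S^{n-1}$. The Hessian is homogeneous of degree $-1$, so $R$ bounds it on every hyperplane $u+u^\perp$ as well. By Taylor's formula, for $y\in K^0$ and $w\in u^\perp$,
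$$\langle y-y_u,u+w\rangle\leq h(u+w)-\langle y_u,u+w\rangle\leq\frac R2\,\|w\|^2 .$$
Given $(z,s)\in L(u,\varepsilon)$, take $y=y_u+\sqrt\varepsilon\,z-\varepsilon s\,u$ and $w=\sqrt\varepsilon\,z/R$. The inequality becomes $\|z\|^2\leq 2Rs$. Thus
\begin{equation}
L(u,\varepsilon)\subseteq P_{\mathrm{Id}/R}\qquad\mbox{for all $u$ and $\varepsilon$},
\end{equation}
and (1) gives $J\leq c_{n,\beta}R^{\frac{n-1}{2}}$.

\smallskip
(ii) Near $y_u$, the body $K^0$ consists of the points $y_u+w-qu$ with $w\in u^\perp$ and $q\geq g(w)$, where
$$g(w)=\tfrac12\langle Aw,w\rangle+o(\|w\|^2).$$
Here $A$ is the second fundamental form at $y_u$, so $\det A=1/f(u)$. Fix $(z,s)$. For small $\varepsilon$, this point lies in $L(u,\varepsilon)$ exactly when $s\geq g(\sqrt\varepsilon\,z)/\varepsilon$, and the right-hand side tends to $\frac12\langle Az,z\rangle$. Hence the indicator function of $L(u,\varepsilon)$ tends to that of $P_A$ outside the null set $\partial P_A$. By (2) and (1) dominated convergence applies, and (1) gives the value of the limit. \hfill$\square$

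\bigskip

We can now prove the formula of Meyer and Werner.

\medskip\noindent{\bf Theorem 2}

{\it Let $K$ be a convex body in ${\bf R}^n$ of class $C^2_+$ with $0\in\operatorname{int}(K)$, and let $\beta>\frac{n+1}{2}$. Then
$$\lim_{t\to\infty}\Bigl(\frac{t}{c_{n,\beta}}\Bigr)^{\frac{1}{\beta-\frac{n+1}{2}}}
\bigl(|K|-|S_\beta(K,t)|\bigr)
=\int_{S^{n-1}}\frac{f_{K^0}(u)^{\frac{1}{2\beta-(n+1)}}}
{h_{K^0}(u)^{\,n-\frac{n+1}{2\beta-(n+1)}}}\,d\sigma(u).$$}

\medskip\noindent{\bf Remarks}

(i) Theorem 6 of [M-W 2] assumes that $\partial K$ is $C^3$ and that $0$ is the Santal\'o point of $K$. A remark there notes that $C^2$ suffices. Theorem 2 contains both versions.

\smallskip
(ii) The $p$-affine surface area of a body $C$ of class $C^2_+$ with $0\in\operatorname{int}(C)$ is
$$O_p(C)=\int_{S^{n-1}}f_C(u)^{\frac{n}{n+p}}\,h_C(u)^{-\frac{n(p-1)}{n+p}}\,d\sigma(u).$$
So the limit in Theorem 2 is $O_p(K^0)$ with $p=n(2\beta-n-2)$, and every $p>-n$ occurs. Exchanging $K$ and $K^0$ gives $O_p(K)$.

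\medskip\noindent{\bf Proof of Theorem 2}

The radial function of $K$ is $1/h$. So we can parametrize $\operatorname{int}(K)\setminus\{0\}$ by $(u,\varepsilon)\in S^{n-1}\times(0,\infty)$, with
$$x=\frac{u}{h(u)+\varepsilon},\qquad
dx=\frac{d\varepsilon\,d\sigma(u)}{(h(u)+\varepsilon)^{n+1}}.$$
In the integral defining $\Phi(x)$ substitute $y=y_u+\sqrt\varepsilon\,z-\varepsilon s\,u$. Then
$$1-\langle x,y\rangle=\frac{\varepsilon(1+s)}{h(u)+\varepsilon},\qquad
dy=\varepsilon^{\frac{n+1}{2}}\,dz\,ds,$$
and we obtain the identity
\begin{equation}
\Phi(x)=\varepsilon^{-a}F(u,\varepsilon),\qquad\mbox{where }
F(u,\varepsilon)=(h(u)+\varepsilon)^{\beta}J(u,\varepsilon).
\end{equation}
Now put $\tau=t^{-1/a}$ and $\varepsilon=\tau r$. By (3), the condition $\Phi(x)>t$ reads $r^a<F(u,\tau r)$. Therefore
\begin{equation}
t^{1/a}\bigl(|K|-|S_\beta(K,t)|\bigr)
=\int_{S^{n-1}}\int_0^\infty
\frac{{\bf 1}\{r^a<F(u,\tau r)\}}{(h(u)+\tau r)^{n+1}}\,dr\,d\sigma(u).
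\end{equation}

Let $t>2^\beta|K^0|$. Since $\Phi\leq2^\beta|K^0|$ on $\frac12K$, the inequality $\Phi(x)>t$ forces $x\notin\frac12K$, that is, $\varepsilon<h(u)$. In that range $F(u,\varepsilon)$ is at most a constant $M$, by Lemma 1 (i). So the integrand in (4) is dominated by the integrable function ${\bf 1}\{r^a<M\}\,h(u)^{-n-1}$.

As $t\to\infty$, Lemma 1 (ii) shows that $F(u,\tau r)$ tends to
$$F_0(u)=c_{n,\beta}\,h(u)^\beta f(u)^{1/2}.$$
Hence the integrand in (4) tends to ${\bf 1}\{r^a<F_0(u)\}\,h(u)^{-n-1}$ outside the null set where $r^a=F_0(u)$. By dominated convergence, (4) tends to
$$\int_{S^{n-1}}\frac{F_0(u)^{1/a}}{h(u)^{n+1}}\,d\sigma(u)
=c_{n,\beta}^{1/a}\int_{S^{n-1}}f(u)^{\frac{1}{2a}}\,h(u)^{\frac{\beta}{a}-n-1}\,d\sigma(u).$$
Since $2a=2\beta-(n+1)$ and $\frac\beta a=1+\frac{n+1}{2a}$, this is the assertion. \hfill$\square$

\bigskip\noindent{\bf Remark}

Meyer and Werner also allow convex continuous kernels that are asymptotic to a multiple of $(1-\theta)^{-\beta}$ as $\theta=\langle x,y\rangle\to1$. The proof above covers these, and it does not need convexity or continuity. Let the kernel be $b(\theta)(1-\theta)^{-\beta}$, where $b$ is a Borel function with $0\leq b\leq b_0$ on the range of $\langle x,y\rangle$, and $b(\theta)\to c>0$ as $\theta\to1$. The integrand of $J$ acquires the factor
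$$b\Bigl(1-\frac{\varepsilon(1+s)}{h(u)+\varepsilon}\Bigr),$$
which is at most $b_0$ on $L(u,\varepsilon)$ and tends to $c$ for fixed $s\geq0$. The threshold $2^\beta|K^0|$ is multiplied by $b_0$. Nothing else changes, and Theorem 2 holds with $c\,c_{n,\beta}$ in place of $c_{n,\beta}$.

\end{document}
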